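\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{From coarse balanced separators to\\coarse tree decompositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every nonnegative weighting of the vertices of a graph has a balanced separator contained in $k$ balls of radius $r$. Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski showed that the graph then has a tree decomposition in which each bag is contained in $\mathcal{O}(k^2\log k)$ balls of radius $\mathcal{O}(rk^2\log k)$. We give a short, self-contained proof, which also improves the bounds to $3k+1$ balls of radius $12kr$. It consists of the textbook recursion for treewidth and one lemma about shortest paths.
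\end{abstract}

\section{Introduction}

\emph{Coarse graph theory}, put forward by Georgakopoulos and Papasoglu~\cite{GP}, asks which theorems of structural graph theory survive when single vertices are blurred into balls of bounded radius. In this spirit, a set of vertices is called \emph{$(k,r)$-coverable} if it lies in the union of at most $k$ balls of radius $r$. This notion yields a good coarse version of treewidth. Nguyen, Scott, and Seymour~\cite{NSS} and, independently, Hickingbotham~\cite{Hick} proved that a graph having a tree decomposition with $(k,r)$-coverable bags is quasi-isometric to a graph of bounded treewidth, with all constants depending only on $k$ and $r$.

Since the work of Robertson and Seymour~\cite{RS}, treewidth has been known to be tied to balanced separators. Given nonnegative weights on the vertices of a graph $G$, a set $Z$ is a \emph{balanced separator} if no component of $G-Z$ carries more than half of the total weight. If every weighting has a balanced separator with at most $k$ vertices, then $G$ has a tree decomposition with bags of size at most $3k+1$; see~\cite[Section~5]{HW}. In the coarse version of this hypothesis, every weighting has a $(k,r)$-coverable balanced separator. One then says that the \emph{distance-$r$ balanced separator number} of $G$ is at most $k$. Abrishami et al.\ conjectured that this hypothesis gives a coarse tree decomposition, and they proved it in a later version of their paper.

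\begin{theorem}[{\cite[Theorem~1.1]{ACKPPR}}]\label{thm:old}
For some absolute constant $c$ and all $k,r\in\N$ with $k\geq 2$, a graph of distance-$r$ balanced separator number at most $k$ has a tree decomposition with $(ck^2\log k,\,crk^2\log k)$-coverable bags.
\end{theorem}

The purpose of this note is to give a simpler proof. It establishes the following stronger statement.

\begin{theorem}\label{thm:main}
For all $k,r\in\N$, a graph of distance-$r$ balanced separator number at most $k$ has a tree decomposition with $(3k+1,\,12kr)$-coverable bags.
\end{theorem}

Theorem~\ref{thm:old} follows with $c=6$, because $3k+1\leq 12k\leq 6k^2\log k$ for $k\geq 2$. For $r=0$, Theorem~\ref{thm:main} is exactly the classical bound quoted above.

Let us outline the argument. The classical recursion keeps at most $2k$ vertices on the boundary of the part that remains to be decomposed. We keep instead an ordered \emph{list} of at most $2k$ centers of balls that cover the boundary. The radius of a ball is determined by its position in the list, and it drops by $4r$ from each position to the next. Thus the radii are bounded from the outset, and only the length of the list needs attention. When an entry is deleted, the later entries move forward and their balls grow by $4r$. This is just enough to ensure that if no entry can be deleted, then the centers are joined to the boundary by paths that are pairwise more than $2r$ apart. A separator made of $k$ balls of radius $r$ meets at most $k$ of these paths, and the classical counting goes through.

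\paragraph*{Relation to previous work and AI disclosure.}
The closest work is~\cite{ACKPPR}. Like that paper, we follow the standard recursion (see~\cite[Section~7.6]{book}). We also take three ideas from it: covering the boundary by balls of unequal radii, placing the weights on their centers, and tracing a shortest path from a center through the separator. The proof in~\cite{ACKPPR} then merges crowded balls, bounds the number of centers near the separator, and resizes the balls of the separator for each component. It controls the radii by an exponential potential, together with a lemma on binary expansions. Here all of these steps are replaced by Lemma~\ref{lem:paths}. We also use one separator per step rather than two, and need no separate argument for $r=0$.

Covers by balls whose radii form an arithmetic progression are familiar from \emph{graph burning}, introduced by Bonato, Janssen, and Roshanbin~\cite{BJR}. Exchanging the ends of two nearby shortest paths is a folklore device, and so is trading one ball of a cover for an increase in the radii of others. What is new, to our knowledge, is tying the radii to positions in a list, so that this trade can be repeated indefinitely while the radii stay bounded. The argument and the text of this note were produced by an AI model (Claude).

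\paragraph*{Further research.}
We do not settle the question from~\cite{ACKPPR} of whether the radius can be made independent of $k$, at the price of more balls. Positive answers are known when all induced subgraphs have the required separators and the graph is further restricted. Chudnovsky and Hickingbotham~\cite{CH} treat $r=1$ for graphs with no induced $K_{t,t}$. Chudnovsky, Codsi, and Kaneshiro~\cite{CCK} treat all $r$ for graphs of bounded clique number with no $K_{t,t}$ induced minor.

\section{Preliminaries}

We write $\N=\{0,1,2,\ldots\}$ and take logarithms to base $2$.

\paragraph*{Graphs.}
Graphs are finite, simple, and undirected. For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]\coloneqq U\cup N(U)$. We identify a component with its vertex set. By $\dist(u,v)$ we denote the least number of edges on a path from $u$ to $v$, which is infinite if there is no such path, and $\Ball(u,\rho)$ is the set of all $v$ with $\dist(u,v)\leq\rho$. Neighborhoods, distances, and balls always refer to the whole graph $G$.

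\paragraph*{Tree decompositions.}
A \emph{tree decomposition} of a graph is a tree with a set of vertices of the graph, called a \emph{bag}, attached to each node. The two ends of each edge must share a bag, and the nodes whose bags contain any given vertex must form a nonempty subtree.

\paragraph*{Balanced separators.}
For $\mu\colon V(G)\to\R_{\geq 0}$ and $W\subseteq V(G)$, put $\mu(W)\coloneqq\sum_{v\in W}\mu(v)$. A set $Z$ is a balanced separator for $\mu$ if $\mu(W)\leq\mu(V(G))/2$ for all components $W$ of $G-Z$. Adding vertices to $Z$ preserves this property. So if $G$ has distance-$r$ balanced separator number at most $k$, then each $\mu$ has a balanced separator that is \emph{equal} to a union of at most $k$ balls of radius $r$.

\section{Main proof}

Fix $k,r\in\N$ and a graph $G$ of distance-$r$ balanced separator number at most $k$. Define
\[
\rho_i\coloneqq 4r\,(3k+1-i)\qquad\text{for } i=1,\ldots,3k+1.
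\]
A \emph{list} is a sequence of at most $3k+1$ vertices of $G$. It may be empty, and it may contain repetitions, which are counted as separate entries. A list $(y_1,\ldots,y_m)$ \emph{guards} a set $S\subseteq V(G)$ if
\[
S\subseteq \Ball(y_1,\rho_1)\cup\dots\cup\Ball(y_m,\rho_m).
\]
It guards $S$ \emph{minimally} if, in addition, no list obtained from it by deleting one entry guards $S$. Note that a deletion moves each later entry one position forward, and so increases the radius of its ball by $4r$.

\begin{lemma}\label{lem:paths}
If $(y_1,\ldots,y_m)$ guards $S$ minimally, then there are paths $P_1,\ldots,P_m$ in $G$ such that $P_i$ leads from $y_i$ to a vertex of $S$, and no ball of radius $r$ meets two of them.
\end{lemma}

\begin{proof}
For each $i$, choose a vertex $v_i\in S$ that is no longer guarded once the $i$th entry is deleted. By the effect of deletions on radii,
\begin{equation}\label{eq:far}
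\dist(y_i,v_j)>\rho_i\quad\text{and}\quad \dist(y_j,v_i)>\rho_j+4r\qquad\text{whenever } i<j.
\end{equation}
In particular, $v_i$ lies in no $\Ball(y_j,\rho_j)$ with $j\neq i$. As the full list guards $v_i$, there is a path $P_i$ of length at most $\rho_i$ from $y_i$ to $v_i$.

Suppose that a ball of radius $r$ contains a vertex $a$ of $P_i$ and a vertex $b$ of $P_j$, where $i<j$. Then $\dist(a,b)\leq 2r$. We can walk from $y_i$ to $v_j$ by following $P_i$ to $a$, crossing to $b$, and continuing along $P_j$. Likewise, we can walk from $y_j$ to $v_i$ by following $P_j$ to $b$, crossing to $a$, and continuing along $P_i$. Together, the two walks traverse each of $P_i$ and $P_j$ once and make two crossings. Hence
\[
\dist(y_i,v_j)+\dist(y_j,v_i)\leq \rho_i+\rho_j+4r,
\]
contrary to~\eqref{eq:far}.
\end{proof}

We can now run the classical recursion, with lists in place of small sets.

\begin{lemma}\label{lem:recursion}
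Let $U\subseteq V(G)$, and suppose that $N(U)$ is guarded by a list of length at most $2k$. Then $G[N[U]]$ has a tree decomposition in which every bag is guarded by a list and some bag contains $N(U)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. For $U=\emptyset$, one empty bag suffices. Otherwise pick $u\in U$, and let $(x_1,\ldots,x_p)$ guard $N(U)$, where $p\leq 2k$. Let $\mu(v)$ be the number of occurrences of $v$ in the sequence $x_1,\ldots,x_p,u$. Take a balanced separator for $\mu$ of the form
\[
Z=\Ball(z_1,r)\cup\dots\cup\Ball(z_q,r),\qquad q\leq k,
\]
and define
\[
L\coloneqq(x_1,\ldots,x_p,z_1,\ldots,z_q,u)\qquad\text{and}\qquad X\coloneqq N(U)\cup(Z\cap U)\cup\{u\}.
\]
Then $L$ is a list, and it guards $X$: the entries $x_i$ have kept their positions, and the entries $z_i$ are in positions at most $3k$, where the radii are at least $r$. Note also that every component $A$ of $G[U\setminus X]$ satisfies $N(A)\subseteq X$.

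\begin{claim}\label{clm:short}
For every component $A$ of $G[U\setminus X]$, some list of length at most $2k$ guards $N(A)$.
\end{claim}

\begin{proof}[Proof of Claim]
The list $L$ guards $N(A)$. Delete its entries one at a time until we reach a list $L'$ that guards $N(A)$ minimally. Since $A$ is connected and disjoint from $Z$, it lies in a component $W$ of $G-Z$, and $N(A)\subseteq W\cup Z$.

At most $k$ entries of $L'$ lie in $W$. Indeed, no $z_i$ lies in $W$, so the number of such entries is at most $\mu(W)\leq(2k+1)/2$.

At most $k$ entries of $L'$ lie outside $W$. Indeed, Lemma~\ref{lem:paths} joins each such entry to $N(A)$ by a path. This path starts outside $W$ and ends in $W\cup Z$, so it meets $Z$. But each of the $q\leq k$ balls forming $Z$ meets at most one of the paths.
\end{proof}

Every component $A$ of $G[U\setminus X]$ is smaller than $U$, as it omits $u$. By Claim~\ref{clm:short} and induction, $G[N[A]]$ has a tree decomposition $\Tt_A$ in which every bag is guarded by a list and the bag of some node $t_A$ contains $N(A)$. Take the disjoint union of these decompositions, and add a node $t$ with bag $X$, adjacent to every $t_A$.

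The result is a tree decomposition of $G[N[U]]$. Indeed, $X$ and the components $A$ partition $N[U]$, and each edge of $G[N[U]]$ lies within $X$ or within some $N[A]$. A vertex of $A$ occurs only in $\Tt_A$. A vertex of $X$ occurs at $t$, and if it also occurs in $\Tt_A$, then it belongs to $N(A)$ and so occurs at $t_A$. Finally, the new bag $X$ contains $N(U)$ and is guarded by $L$.
\end{proof}

The main result is the special case $U=V(G)$.

\begin{mainagain}
For all $k,r\in\N$, a graph of distance-$r$ balanced separator number at most $k$ has a tree decomposition with $(3k+1,\,12kr)$-coverable bags.
\end{mainagain}

\begin{proof}
The empty list guards $N(V(G))=\emptyset$, so Lemma~\ref{lem:recursion} gives a tree decomposition of $G$ in which every bag is guarded by a list. Each bag is therefore contained in at most $3k+1$ balls of radius at most $\rho_1=12kr$.
\end{proof}

\end{document}
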